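\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb K}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\CC}{\mathcal C}
\newcommand{\inop}{\operatorname{in}}
\numberwithin{equation}{section}

\title[Gr\"obner bases for $K_4$-minor-free graphs]
{Gr\"obner Bases of Degree Five for Cut Ideals of\\ All $K_4$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the cut ideal of every $K_4$-minor-free graph has a Gr\"obner basis of degree at most five with respect to an explicit monomial order.
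By a theorem of Engstr\"om, these are exactly the cut ideals generated by quadrics.
Thus one absolute constant bounds the Gr\"obner degree of all quadratically generated cut ideals.
Such a bound was known for subclasses, notably ring graphs.
It follows from the proof that the cut polytope of every $K_4$-minor-free graph has a regular triangulation whose minimal nonfaces have at most four vertices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with at least one edge.
We identify a cut of $G$ with its characteristic vector in $\{0,1\}^E$, and we write $\CC(G)$ for the set of cuts.
Let $R_G=\kk[q_x:x\in\CC(G)]$, where $\kk$ is a field.
The \emph{cut ideal} $I_G$ of Sturmfels and Sullivant \cite{SS} is the kernel of the map
\[
 \varphi_G:R_G\longrightarrow\kk[s_e,t_e:e\in E],
 \qquad
 q_x\longmapsto\prod_{e\in E}s_e^{x_e}t_e^{1-x_e}.
\]
(In \cite{SS} the variables are indexed by vertex partitions. This matters only for disconnected graphs, where it adds linear binomials.)
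Engstr\"om \cite{Engstrom} proved the conjecture of \cite{SS} that $I_G$ is generated by quadrics precisely when $G$ has no $K_4$-minor.
Quadratic generation of a toric ideal does not imply the existence of a quadratic Gr\"obner basis \cite{OH}, so this theorem leaves open how large the Gr\"obner bases of these ideals must be.

Quadratic Gr\"obner bases are known for two families.
Shibata \cite[Corollary~2.4]{Shibata} treated the graphs with neither a $K_4$-minor nor a $C_5$-minor.
Ohsugi \cite{Ohsugi} recently treated all cycles, and thereby completed the argument of Nagel and Petrovi\'c \cite{NP} for connected ring graphs.
The clique-sum theorem \cite[Theorem~2.1]{SS} allows such graphs to be glued along vertices and edges.
On the negative side, Sakamoto \cite{Sakamoto} showed that no lexicographic order gives a quadratic basis for $K_{2,3}$, and that no reverse lexicographic order gives one for $C_5$.

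A general $K_4$-minor-free graph requires a further operation, namely gluing along two \emph{nonadjacent} vertices, and such gluings can be nested to any depth.
The number of factors of a monomial that separate the two vertices is then no longer constant on the fibers of $\varphi_G$.
Engstr\"om controlled this number for generating sets.
His method was developed into a theory of toric fiber products of positive codimension in \cite{EKS}, and Rauh and Sullivant \cite{RS} gave a procedure that lifts Gr\"obner bases to such products.
To our knowledge, however, no degree bound independent of $G$ was known for Gr\"obner bases on the whole class.
We give one.

\begin{theorem}\label{thm:main}
If $G$ has no $K_4$-minor, then $I_G$ has a Gr\"obner basis consisting of binomials of degree at most five.
\end{theorem}

The monomial order is given in Definition~\ref{def:order}.
It is read off from any series-parallel decomposition and does not depend on $\kk$.
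Together with Engstr\"om's theorem, this yields the following.

\begin{corollary}\label{cor:quadrics}
Every cut ideal generated by quadrics has a Gr\"obner basis of degree at most five.
\end{corollary}

For the cut polytope $\operatorname{conv}\CC(G)$ the bound improves by one.

\begin{corollary}\label{cor:triangulation}
If $G$ has no $K_4$-minor, then its cut polytope has a regular triangulation, with vertex set $\CC(G)$, in which every minimal nonface has at most four vertices.
\end{corollary}

We do not settle whether every $K_4$-minor-free graph has a \emph{quadratic} Gr\"obner basis.
Theorem~\ref{thm:main} shows that the optimal uniform bound exists and lies between two and five.
Our initial ideals need not be squarefree; see Remark~\ref{rem:limits}.

The difficulty in the proof is as follows.
Suppose that many branches join two nonadjacent vertices.
To change the number of factors separating these vertices, one must make a move in every branch at once.
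Each branch needs only a few factors, but different branches may need different ones, and the degree could then grow with the number of branches.
We construct an order in which the factors that are needed can be named without looking inside the branches.
At each series composition the order gives every cut a preferred parity for the first part, and this preference is passed down the decomposition with a twist.
In the situations that arise, four extreme factors then serve all branches simultaneously.

Section~\ref{sec:reduction} describes when the number of separating factors can be changed.
Section~\ref{sec:order} defines the monomial order and characterizes its nonstandard monomials.
Section~\ref{sec:witness} proves that four factors suffice.
Section~\ref{sec:GB} deduces Theorem~\ref{thm:main} and its corollaries.

\section{Parity reduction in series-parallel networks}\label{sec:reduction}

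A \emph{network} is a graph with two ordered terminals that is built recursively as follows.
A single edge is a network.
If $N_1$ and $N_2$ are networks, then so are the \emph{series composition} $N_1\circ N_2$, which identifies the second terminal of $N_1$ with the first terminal of $N_2$, and the \emph{parallel composition} $N_1\parallel N_2$, which identifies corresponding terminals.

Every $2$-connected graph without a $K_4$-minor is a network for a suitable choice of terminals \cite{Duffin}.
The set of cuts of a graph is the product of the sets of cuts of its blocks.
Hence replacing $G$ by a series composition of its blocks with at least one edge does not change $\CC(G)$.
From now on we therefore assume that $G$ is a network, and we fix a construction of it.
The networks occurring in this construction are the \emph{nodes} of a rooted binary tree, whose root is $G$ and whose leaves are the edges.

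The \emph{parity} $p_N(x)\in\FF$ of a cut $x$ of a node $N$ is $1$ if $x$ separates the terminals of $N$, and $0$ otherwise.
It equals the sum modulo $2$ of the coordinates of $x$ along any path between the terminals.
For $x\in\CC(G)$ we write $p_N(x)=p_N(x|_N)$.
We have
\begin{align*}
 \CC(N_1\circ N_2)&=\CC(N_1)\times\CC(N_2),
 & p_{N_1\circ N_2}&=p_{N_1}+p_{N_2},\\
 \CC(N_1\parallel N_2)&=\{(y,z)\in\CC(N_1)\times\CC(N_2):p_{N_1}(y)=p_{N_2}(z)\},
 & p_{N_1\parallel N_2}&=p_{N_1}=p_{N_2}.
\end{align*}
These formulas give the \emph{replacement property}: if the restriction to $N$ of a cut of $G$ is replaced by a cut of $N$ of the same parity, then the result is a cut of $G$, and its parities change only at proper descendants of $N$.

Consider a monomial $m=q_{x_1}\cdots q_{x_d}$.
Its fiber consists of the monomials $q_{y_1}\cdots q_{y_d}$ with $\sum y_i=\sum x_i$, where cuts are added in $\mathbb Z^E$.
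We call the indices $i\in[d]=\{1,\dots,d\}$ the \emph{rows} of $m$, and we put
\[
 m_U=\prod_{i\in U}q_{x_i}\quad(U\subseteq[d]),
 \qquad
 K_N(a)=\{i\in[d]:p_N(x_i)=a\}\quad(a\in\FF).
\]
At a series node $N=N_1\circ N_2$, the \emph{type} of row $i$ is the pair $(p_{N_1}(x_i),p_{N_2}(x_i))$.
There are two types for each value of $p_N$, and they differ in both coordinates.

\begin{definition}\label{def:reducible}
A set $U\subseteq[d]$ is \emph{$(N,a)$-reducible} if there are cuts $y_i\in\CC(N)$, $i\in U$, such that
\[
 \sum_{i\in U}y_i=\sum_{i\in U}x_i|_N
\]
and fewer than $|U\cap K_N(a)|$ of the $y_i$ have parity $a$.
\end{definition}

Every superset of an $(N,a)$-reducible set is $(N,a)$-reducible.
Summing along a path between the terminals shows that the number of cuts of parity $a$ can change only by an even number.
In particular, reducibility implies $|U\cap K_N(a)|\ge2$.
Part (i) of the next lemma is a form of the slow-varying property in \cite{Engstrom}.

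\begin{lemma}\label{lem:reducible}
Let $N$ be a node, let $a\in\FF$ and $U\subseteq[d]$, and put $K=U\cap K_N(a)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ is $(N,a)$-reducible, then the $y_i$ can be chosen so that exactly $|K|-2$ of them have parity $a$.
\item If $N$ is an edge, then $U$ is not $(N,a)$-reducible.
\item If $N=N_1\parallel N_2$, then $U$ is $(N,a)$-reducible if and only if it is both $(N_1,a)$-reducible and $(N_2,a)$-reducible.
\item If $N=N_1\circ N_2$, then $U$ is $(N,a)$-reducible if and only if one of the following holds:
\begin{itemize}
\item $K$ contains rows of two different types;
\item $|K|\ge2$, all rows of $K$ have the same type $(a_1,a_2)$, and $U$ is $(N_h,a_h)$-reducible for some $h\in\{1,2\}$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$.
Part (ii) is clear.
For a composite node we show that the stated condition is necessary, and that it allows the number of cuts of parity $a$ to be lowered by exactly two.
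This proves (i) as well.

Let $N=N_1\parallel N_2$.
Necessity follows by restriction.
Conversely, (i) gives families of cuts of $N_1$ and of $N_2$, each with exactly $|K|-2$ members of parity $a$.
We match members of equal parity and glue them.

Let $N=N_1\circ N_2$.
If two rows of $K$ have different types, then exchanging their restrictions to $N_1$ changes $p_N$ in both rows.
Suppose that the second condition holds.
Apply (i) to $N_h$, and assign the resulting cuts to the rows of $U$ so that $p_{N_h}$ changes in two rows of $K$ and in no other row.
Keeping the restrictions to the other child, we again lower the count by two.

Finally, suppose that $U$ is $(N,a)$-reducible and that all rows of $K$ have type $(a_1,a_2)$.
For any family of $|U|$ cuts of $N$, let $k$ be the number of members of parity $a$, and let $k_h$ be the number with $p_{N_h}=a_h$.
A member is counted by both $k_1$ and $k_2$ only if it has parity $a$.
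Hence
\[
 k_1+k_2\le|U|+k.
\]
Equality holds for the original family, because none of its members has type $(a_1+1,a_2+1)$.
A family with smaller $k$ therefore has smaller $k_1$ or smaller $k_2$.
\end{proof}

\begin{definition}\label{def:flippable}
Let $N=N_1\circ N_2$.
Two distinct rows $j,k\in U$ are \emph{flippable in $U$ at $N$} if $U$ is $(N_h,p_{N_h}(x_j))$-reducible for every $h\in\{1,2\}$ with $p_{N_h}(x_j)=p_{N_h}(x_k)$.
When $U=[d]$, we simply call them \emph{flippable at $N$}.
\end{definition}

Thus two rows whose types differ in both coordinates are always flippable.

\begin{lemma}\label{lem:flip}
Suppose that $j,k$ are flippable in $U$ at $N=N_1\circ N_2$.
Then there are cuts $x'_i\in\CC(G)$, $i\in U$, with $\sum_{i\in U}x'_i=\sum_{i\in U}x_i$, such that $x'_i$ agrees with $x_i$ outside $N$, the types of rows $j$ and $k$ change in both coordinates, and all other types at $N$ are unchanged.
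\end{lemma}

\begin{proof}
We treat the two children separately.
If $p_{N_h}(x_j)\ne p_{N_h}(x_k)$, exchange the restrictions of rows $j$ and $k$ to $N_h$.
Otherwise apply Lemma~\ref{lem:reducible}(i) to $N_h$, and assign the resulting cuts to the rows of $U$ so that $p_{N_h}$ changes exactly in rows $j$ and $k$.
After both steps, every row has its original value of $p_N$.
The replacement property completes the proof.
\end{proof}

\section{A monomial order from the decomposition tree}\label{sec:order}

For $x\in\CC(G)$ we define a \emph{side} $\sigma_N(x)\in\FF$ at every node, starting from $\sigma_G(x)=1$.
The two children of a parallel node inherit its side.
At a series node $N=N_1\circ N_2$ we set
\begin{equation}\label{eq:twist}
 \sigma_{N_1}(x)=\sigma_N(x),
 \qquad
 \sigma_{N_2}(x)=\sigma_N(x)+p_N(x).
\end{equation}
We use two properties of this rule.
\begin{enumerate}[label=\textup{(S\arabic*)}]
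\item Let $h\in\{1,2\}$. Two cuts with the same value of $p_N$ are on the same side at $N_h$ if and only if they are on the same side at $N$.
\item We have $p_{N_1}(x)=\sigma_{N_1}(x)$ if and only if $p_{N_2}(x)=\sigma_{N_2}(x)$.
\end{enumerate}
We say that $x$ is \emph{satisfied at $N$} if the equivalent conditions in (S2) hold.

List the series nodes as $S_1,\dots,S_r$ so that ancestors precede descendants.
The \emph{code} of $x$ is the binary word $\beta(x)=\beta_0(x)\beta_1(x)\cdots\beta_r(x)$, where
\[
 \beta_0(x)=p_G(x),
 \qquad
 \beta_\ell(x)=
 \begin{cases}
 1,&\text{if $x$ is satisfied at $S_\ell$},\\
 0,&\text{otherwise}
 \end{cases}
 \qquad(1\le\ell\le r).
\]
Descending from the root, one recovers all parities and sides from the code.
In particular, the code determines $x$, and the prefix $\beta_0(x)\cdots\beta_{\ell-1}(x)$ determines $p_{S_\ell}(x)$ and $\sigma_{S_\ell}(x)$.

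\begin{definition}\label{def:order}
For a binary word $w$ of length at most $r$, let $c_w(m)$ be the number of factors $q_x$ of the monomial $m$, counted with multiplicity, whose code begins with $w0$.
List these words $w$ by increasing length, starting with the empty word, and list words of equal length in decreasing lexicographic order.
Define $m'\prec m$ if the vector
\[
 \bigl(\deg m',\,(c_w(m'))_w\bigr)
 \quad\text{is lexicographically smaller than}\quad
 \bigl(\deg m,\,(c_w(m))_w\bigr).
\]
\end{definition}

This vector is nonnegative and additive in $m$.
The degree and the numbers $c_w(m)$ with $|w|<\ell$ determine the multiset of code prefixes of length $\ell$.
Hence the vector determines $m$, and $\prec$ is a monomial order.
A monomial is \emph{nonstandard} if it lies in $\inop_\prec(I_G)$, that is, if its fiber contains a smaller monomial.

From now on the rows of $m=q_{x_1}\cdots q_{x_d}$ are numbered so that
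\begin{equation}\label{eq:sorted}
 \beta(x_1)\le\beta(x_2)\le\cdots\le\beta(x_d)
\end{equation}
lexicographically.
Row $j$ is \emph{higher} than row $k$ if $j>k$.
An \emph{improving pair} at a series node $N$ is a pair of rows that is flippable at $N$ and whose higher row is unsatisfied at $N$.

\begin{lemma}\label{lem:descent}
The monomial $m_U$ is nonstandard in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U$ is $(G,0)$-reducible.
\item Two rows $j>k$ are flippable in $U$ at a series node, and $j$ is unsatisfied at that node.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the coordinate $c_w$ of the empty word can be lowered within the fiber.

In case (ii), let the node be $S_\ell$, and apply Lemma~\ref{lem:flip}.
Parities and sides change only at proper descendants of $S_\ell$, so every row keeps its code prefix of length $\ell$.
The bit $\beta_\ell$ changes exactly in rows $j$ and $k$.
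Let $v$ and $v'$ be the prefixes of length $\ell$ of these two rows.
Then $v\ge v'$ by \eqref{eq:sorted}, and no coordinate preceding $c_v$ changes.
If $v>v'$, then $c_v$ drops by one.
If $v=v'$, then $\beta_\ell(x_k)\le\beta_\ell(x_j)=0$, and $c_v$ drops by two.
In either case we obtain a smaller monomial in the fiber of $m_U$.
\end{proof}

\begin{proposition}\label{prop:nonstandard}
If $m$ is nonstandard, then $[d]$ is $(G,0)$-reducible or there is an improving pair at some series node.
\end{proposition}

\begin{proof}
Choose $m'=q_{x'_1}\cdots q_{x'_d}\prec m$ in the fiber of $m$, with rows sorted as in \eqref{eq:sorted}.
Let $w$ be the first word with $c_w(m')\ne c_w(m)$, so that $c_w(m')<c_w(m)$.
If $w$ is empty, then $[d]$ is $(G,0)$-reducible.
Assume that $\ell=|w|\ge1$, and write $N=S_\ell=N_1\circ N_2$.

The two monomials have the same multiset of code prefixes of length $\ell$.
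Since both are sorted, $x_i$ and $x'_i$ have the same prefix of length $\ell$ for every $i$, and hence the same parity and side at $N$.
Let
\[
 D=\{i\in[d]:\beta_\ell(x_i)\ne\beta_\ell(x'_i)\}.
\]
In passing from $m$ to $m'$, the type of a row in $D$ changes in both coordinates, and the other types are unchanged.
The rows with a given prefix form an interval, in which those with $\beta_\ell=0$ come first.
By the choice of $w$, the set $D$ is nonempty, and its highest row $j$ has prefix $w$ and satisfies $\beta_\ell(x_j)=0$.
It remains to find $k\in D\setminus\{j\}$ such that $j,k$ are flippable at $N$.
All types below refer to $m$.

Let $j$ have type $(a_1,a_2)$.
If some row of $D$ has type $(a_1+1,a_2+1)$, we take it as $k$.
Suppose that there is no such row.
Let $n_0\ge1$ be the number of rows of $D$ of type $(a_1,a_2)$, and for $h=1,2$ let $n_h$ be the number of rows of $D$ whose type agrees with $(a_1,a_2)$ in coordinate $h$ only.
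From $m$ to $m'$, the numbers $|K_{N_1}(a_1)|$ and $|K_{N_2}(a_2)|$ change by
\[
 n_2-n_1-n_0
 \qquad\text{and}\qquad
 n_1-n_2-n_0,
\]
respectively.
If $n_1>n_2$, then $[d]$ is $(N_1,a_1)$-reducible, and any row counted by $n_1$ serves as $k$.
The case $n_2>n_1$ is symmetric.
If $n_1=n_2$, then both numbers drop by $n_0$.
Thus $[d]$ is $(N_h,a_h)$-reducible for both $h$, and $n_0$ is even.
A second row counted by $n_0$ serves as $k$.
\end{proof}

\section{Four rows detect reducibility}\label{sec:witness}

We keep the monomial $m$ and the numbering \eqref{eq:sorted}.
At every node, the rows are divided into two sides.

\begin{definition}\label{def:witness}
Let $N$ be a node and let $K=K_N(a)$.
All sides in this definition are taken at $N$.
We call $(N,a)$ \emph{central} if $K$ contains row $1$ or meets both sides.
In that case we use the following terms.
\begin{itemize}
\item If $K$ meets both sides, its \emph{ends} are its highest row on each side.
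Otherwise its \emph{ends} are its highest row and row $1$.
\item An \emph{outer row} for $(N,a)$ is a row that is the highest of all rows on its side and is higher than every row of $K$.
\end{itemize}
The \emph{witness set} $W_N(a)$ consists of the ends of $K$ and the outer rows.
\end{definition}

The witness set has at most four elements.
It depends only on the parities and sides of the rows at $N$, so it is the same for a parallel node and for both of its children.

If no improving pair at a series node $N$ has types that differ in both coordinates, then the following holds at $N$:
\begin{equation}\label{eq:star}
\text{of two rows with equal $p_N$ and different types, the higher one is satisfied.}
\end{equation}

\begin{theorem}\label{thm:witness}
Suppose that there is no improving pair at any series node of the subtree rooted at $N$.
If $(N,a)$ is central and $[d]$ is $(N,a)$-reducible, then $W_N(a)$ is $(N,a)$-reducible.
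\end{theorem}

\begin{proof}
We use induction on $N$.
For an edge there is nothing to prove.
If $N=N_1\parallel N_2$, then $(N_1,a)$ and $(N_2,a)$ are central and $W_{N_1}(a)=W_{N_2}(a)=W_N(a)$.
The assertion follows from the induction hypothesis and Lemma~\ref{lem:reducible}(iii).

Let $N=N_1\circ N_2$ and $K=K_N(a)$.
Property \eqref{eq:star} holds at $N$.
Since $|K|\ge2$, the set $K$ has two distinct ends $u>v$, and $u$ is the highest row of $K$.
The words ``satisfied'' and ``type'' refer to $N$ in the rest of the proof.

\medskip
\noindent
{\bf Case 1} ($K$ contains rows of two types).
By Lemma~\ref{lem:reducible}(iv), it suffices to show that $u$ and $v$ have different types.
Suppose that they have the same type, and let $k\in K$ have the other type.
Since $u>k$, row $u$ is satisfied by \eqref{eq:star}.

We claim that $k>v$ and that $k$ is on the side of $u$ at $N$.
This is clear if $K$ meets only one side, since then $v=1$.
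Otherwise $u$ and $v$ have the same type and opposite sides, so $v$ is unsatisfied.
Hence $k>v$ by \eqref{eq:star}.
As $v$ is the highest row of $K$ on its side, the claim follows.

Since $k>v$, row $k$ is satisfied by \eqref{eq:star}.
But two satisfied rows of $K$ on the same side have the same type.
This contradicts the choice of $k$.

\medskip
\noindent
{\bf Case 2} (all rows of $K$ have the same type $(a_1,a_2)$).
By Lemma~\ref{lem:reducible}(iv), there is an $h$ such that $[d]$ is $(N_h,a_h)$-reducible.
Put $K'=K_{N_h}(a_h)$.
Then $K\subseteq K'$, so $(N_h,a_h)$ is central by (S1).
By induction, $W_{N_h}(a_h)$ is $(N_h,a_h)$-reducible.
We shall prove that
\begin{equation}\label{eq:inclusion}
 W_{N_h}(a_h)\subseteq W_N(a).
\end{equation}
Then $W_N(a)$ is $(N_h,a_h)$-reducible and contains two rows of $K$, and Lemma~\ref{lem:reducible}(iv) gives the assertion.

Let $i\in W_{N_h}(a_h)$.
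Suppose first that $i\in K$.
Then $i$ is an end of $K'$.
Either $i$ is the highest row of $K'$ on its side at $N_h$, or $i=1$ and $K'$ meets only one side at $N_h$.
By (S1), the corresponding statement holds for $K$ at $N$.
Thus $i$ is an end of $K$.

Now suppose that $i\notin K$.
We show that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $i$ is higher than every row of $K$;
\item no row outside $K$ is higher than $i$ and on the side of $i$ at $N_h$.
\end{enumerate}
All rows outside $K$ have the same value of $p_N$.
Hence (a), (b) and (S1) imply that $i$ is an outer row for $(N,a)$, as required.

Both statements are clear if $i$ is an outer row for $(N_h,a_h)$.
So let $i$ be an end of $K'$.
If $K'$ meets only one side at $N_h$, then so does $K$, and centrality gives $1\in K$, whence $i\ne1$.
In all cases, therefore, $i$ is the highest row of $K'$ on its side at $N_h$.

For every $k\in K$, the types of $i$ and $k$ agree in coordinate $h$ only.
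Since $[d]$ is $(N_h,a_h)$-reducible, these rows are flippable at $N$.
They do not form an improving pair, so by (S2),
\begin{equation}\label{eq:higher}
\text{for every $k\in K$, the higher of $i$ and $k$ is on side $a_h$ at $N_h$.}
\end{equation}
Some row of $K$ is lower than $i$.
Indeed, either $1\in K$, or $K$ meets both sides at $N_h$ and we take a row of $K$ on the side of $i$.
Hence $i$ is on side $a_h$ at $N_h$.
By \eqref{eq:higher}, a row of $K$ higher than $i$ would be on this side too, which is impossible because $K\subseteq K'$.
This proves (a).

For (b), suppose that $j\notin K$ is higher than $i$ and is on side $a_h$ at $N_h$.
Then $j\notin K'$, so $p_{N_h}(x_j)\ne a_h$.
Thus $j$ is unsatisfied, and its type differs from that of $i$.
Since $i$ and $j$ have the same value of $p_N$, this contradicts \eqref{eq:star}.
This proves (b) and \eqref{eq:inclusion}.
\end{proof}

\section{The Gr\"obner basis}\label{sec:GB}

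Theorem~\ref{thm:witness} applies only to central pairs $(N,a)$.
We now show that these are the only pairs needed.
Property (S2), which is the purpose of the twist in \eqref{eq:twist}, makes the argument valid for both children of a series node.

\begin{theorem}\label{thm:GB}
Every nonstandard monomial $m$ has a nonstandard divisor of degree at most five.
Moreover, some nonstandard monomial involves at most four distinct variables, all of which divide $m$.
\end{theorem}

\begin{proof}
A nonstandard divisor of degree at most four gives both assertions.

Suppose first that there is no improving pair at any series node.
By Proposition~\ref{prop:nonstandard}, $[d]$ is $(G,0)$-reducible.
Then $K_G(0)$ is nonempty, so it contains row $1$ by \eqref{eq:sorted}.
Theorem~\ref{thm:witness} and Lemma~\ref{lem:descent}(i) show that $m_U$ is nonstandard for $U=W_G(0)$, and $|U|\le4$.

Otherwise, choose a series node $N=N_1\circ N_2$ that has an improving pair while none of its proper descendants has one.
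Theorem~\ref{thm:witness} is then available for $N_1$ and $N_2$.
The words ``satisfied'', ``type'', ``flippable'' and ``improving'' now refer to $N$.

\medskip
\noindent
{\bf Case 1} (the types of some improving pair differ in both coordinates).
This pair $j>k$ is flippable in $\{j,k\}$.
Hence $q_{x_j}q_{x_k}$ is nonstandard by Lemma~\ref{lem:descent}(ii).

In the remaining cases we assume that Case 1 does not occur, so \eqref{eq:star} holds at $N$.

\medskip
\noindent
{\bf Case 2} (the types of some improving pair agree in exactly one coordinate).
Let $j>k$ be such a pair, with $p_{N_h}(x_j)=p_{N_h}(x_k)=a$.
Put $K=K_{N_h}(a)$, and take all sides at $N_h$.
The set $[d]$ is $(N_h,a)$-reducible, and $j$ and $k$ have different values of $p_N$.
By (S2), a row of $K$ is satisfied exactly when it is on side $a$.
In particular, $j$ is on side $a+1$.

We claim that $(N_h,a)$ is central.
This is clear if $K$ meets side $a$.
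If it does not, then both $j$ and $k$ are unsatisfied.
One of them has the same value of $p_N$ as row $1$, and hence the same type as row $1$ by \eqref{eq:star}.
Thus $1\in K$.

There is no outer row for $(N_h,a)$ on side $a$.
Such a row would lie outside $K$, so it would be unsatisfied and would differ in type from $j$ and $k$.
It would also be higher than both and share its value of $p_N$ with one of them, contrary to \eqref{eq:star}.
Hence $|W_{N_h}(a)|\le3$.

Let $j'\ge j$ be the highest row of $K$ on side $a+1$.
It is unsatisfied and belongs to $W_{N_h}(a)$.
Let $k'$ be the one of $j,k$ whose value of $p_N$ differs from that of $j'$.
Then $k'<j'$, and the types of $j'$ and $k'$ agree in coordinate $h$ only.
By Theorem~\ref{thm:witness}, these two rows are flippable in
\[
 U=W_{N_h}(a)\cup\{k'\}.
\]
Thus $m_U$ is nonstandard by Lemma~\ref{lem:descent}(ii), and $|U|\le4$.

\medskip
\noindent
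{\bf Case 3} (the two rows of every improving pair have the same type).
Choose an improving pair $j>k$ with $j$ as large as possible, and let $(a_1,a_2)$ be its type.
The set $[d]$ is $(N_h,a_h)$-reducible for both $h$.
Consequently $j$ is flippable with every other row.
Every lower row therefore forms an improving pair with $j$, and so does every higher unsatisfied row.
By the assumption of this case and the choice of $j$,
\begin{equation}\label{eq:case3}
\text{rows $1,\dots,j$ have type $(a_1,a_2)$, and rows $j+1,\dots,d$ are satisfied.}
\end{equation}

Fix $h\in\{1,2\}$, put $K=K_{N_h}(a_h)$, and take all sides at $N_h$.
Since $1\in K$, the pair $(N_h,a_h)$ is central.
The rows of $K$ on side $a_h+1$ are its unsatisfied rows, and $j$ is the highest of them.
Hence $j$ is an end of $K$.
Call the other end $z_h$.

By \eqref{eq:case3}, every row higher than all rows of $K$ is satisfied.
Since it lies outside $K$, it is on side $a_h+1$.
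Thus the only possible outer row is $d$, and
\[
 W_{N_1}(a_1)\cup W_{N_2}(a_2)\subseteq T,
 \qquad\text{where } T=\{j,z_1,z_2,d\}.
\]
By Theorem~\ref{thm:witness}, $T$ is $(N_h,a_h)$-reducible for both $h$.
The rows $j>1$ are therefore flippable in $U=T\cup\{1\}$.
Hence $m_U$ is nonstandard, and $|U|\le5$.

For the second assertion, consider the monomial $q_{x_j}m_T$, which involves at most four distinct variables.
Its set of rows is $(N_h,a_h)$-reducible for both $h$.
Two of its rows are copies of the unsatisfied cut $x_j$, and they form an improving pair.
By Lemma~\ref{lem:descent}(ii), applied to this monomial, it is nonstandard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:quadrics}]
As explained in Section~\ref{sec:reduction}, we may assume that $G$ is a network.
For a monomial $m$, let $m^\sharp$ be the smallest monomial in its fiber.
The binomials
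\[
 m-m^\sharp
 \qquad(\deg m\le5,\ m\ne m^\sharp)
\]
belong to $I_G$, and their initial monomials generate $\inop_\prec(I_G)$ by Theorem~\ref{thm:GB}.
Hence they form a Gr\"obner basis.
The corollary follows because a graph whose cut ideal is generated by quadrics has no $K_4$-minor \cite{SS,Engstrom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangulation}]
The radical of $\inop_\prec(I_G)$ is the Stanley--Reisner ideal of a regular triangulation of the configuration $\CC(G)$ \cite[Theorem~8.3]{Sturmfels}.
Thus a set of cuts is a nonface exactly when it contains the support of a nonstandard monomial.
By the second assertion of Theorem~\ref{thm:GB}, every nonface contains a nonface with at most four elements.
\end{proof}

\begin{remark}\label{rem:limits}
The order $\prec$ does not give a quadratic or squarefree initial ideal in general.
Take the path $G=(e_1\circ e_2)\circ e_3$.
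Each of the four monomials in the fiber of $q_{011}q_{100}$ has exactly one factor of parity $1$, and the cut $100$ has the largest possible code.
Hence $q_{011}q_{100}$ is standard, and so is $q_{011}^2$, which is alone in its fiber.
On the other hand,
\[
 q_{011}^2q_{100}-q_{111}q_{010}q_{001}\in I_G
\]
has initial monomial $q_{011}^2q_{100}$.
So the triangulation in Corollary~\ref{cor:triangulation} need not be unimodular, and for ring graphs the basis of \cite{Ohsugi} is better than ours.
A quadratic Gr\"obner basis for all $K_4$-minor-free graphs, if one exists, requires a different order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Duffin}
R.~J. Duffin,
\emph{Topology of series-parallel networks},
J. Math. Anal. Appl. \textbf{10} (1965), 303--318.

\bibitem{Engstrom}
A.~Engstr\"om,
\emph{Cut ideals of $K_4$-minor free graphs are generated by quadrics},
Michigan Math. J. \textbf{60} (2011), 705--714.

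\bibitem{EKS}
A.~Engstr\"om, T.~Kahle, and S.~Sullivant,
\emph{Multigraded commutative algebra of graph decompositions},
J. Algebraic Combin. \textbf{39} (2014), 335--372.

\bibitem{NP}
U.~Nagel and S.~Petrovi\'c,
\emph{Properties of cut ideals associated to ring graphs},
J. Commut. Algebra \textbf{1} (2009), 547--565.

\bibitem{Ohsugi}
H.~Ohsugi,
\emph{Quadratic Gr\"obner bases for cut ideals of cycles and ring graphs},
preprint (2026), arXiv:2609.11512.

\bibitem{OH}
H.~Ohsugi and T.~Hibi,
\emph{Toric ideals generated by quadratic binomials},
J. Algebra \textbf{218} (1999), 509--527.

\bibitem{RS}
J.~Rauh and S.~Sullivant,
\emph{Lifting Markov bases and higher codimension toric fiber products},
J. Symbolic Comput. \textbf{74} (2016), 276--307.

\bibitem{Sakamoto}
R.~Sakamoto,
\emph{Lexicographic and reverse lexicographic quadratic Gr\"obner bases of cut ideals},
J. Symbolic Comput. \textbf{103} (2021); arXiv:1802.08796.

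\bibitem{Shibata}
K.~Shibata,
\emph{Strong Koszulness of the toric ring associated to a cut ideal},
Comment. Math. Univ. St. Pauli \textbf{64} (2015); arXiv:1410.0455.

\bibitem{Sturmfels}
B.~Sturmfels,
\emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series, vol.~8, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{SS}
B.~Sturmfels and S.~Sullivant,
\emph{Toric geometry of cuts and splits},
Michigan Math. J. \textbf{57} (2008), 689--709.

\end{thebibliography}

\end{document}
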